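\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\schw}{\stackrel{d}{\longrightarrow}}

\title{On subgraph counts in scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limiting distribution of the number of copies of an arbitrary connected graph $H$, with at least three vertices, in a rank-one random graph whose degrees follow a power law with finite mean and infinite variance. One combinatorial index of $H$ decides between three types of behavior: a random first order limit, given by a U-statistic of a Poisson process; a law of large numbers with heavy-tailed fluctuations; and a law of large numbers with Gaussian fluctuations. All rates are exact, including their logarithmic factors. This gives a necessary and sufficient condition for asymptotic normality. For triangles the condition is that the degree exponent is at most $7/3$.
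\end{abstract}

\section{Introduction}

Counting the copies of a fixed graph is one of the oldest problems about random graphs. For the Erd\H{o}s--R\'enyi model, Ruci\'nski \cite{Ru} found a necessary and sufficient condition for asymptotic normality. Janson and Nowicki \cite{JN} treated subgraph counts as generalized U-statistics, and the limit theory for dense inhomogeneous graphs was developed along these lines by Bhattacharya et al.\ \cite{BCJ}. Much less is known for the sparse graphs with heavy-tailed degrees which serve as null models for real networks.

The model studied here is the rank-one inhomogeneous random graph on $\{1,\dots,n\}$. Its vertices carry i.i.d.\ weights $W_i\ge0$, and given the weights the edges are independent, with
\begin{equation}\label{model}
\PP(W_1>w)\sim w^{-\gamma}\quad(w\to\infty),\qquad
\PP(i\text{ and }j\text{ are adjacent}\mid W)=\kappa(W_iW_j/n).
\end{equation}
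Up to scaling, the choices $\kappa(x)=x\wedge1$, $1-e^{-x}$ and $x/(1+x)$ give the models of \cite{CL}, \cite{NR} and \cite{BDM} with deterministic normalization. We take $1<\gamma<2$, so that the degree exponent $\tau=\gamma+1$ lies in the scale-free range $(2,3)$. Let $N_n$ be the number of labeled copies of a connected graph $H=(V,E)$ with at least three vertices.

The closest earlier work is by van der Hofstad et al.\ \cite{HLS}, who consider the erased configuration model and rank-one graphs. They introduced an optimization problem over the degrees of the vertices that carry a copy of $H$. When its solution is unique they obtain the power of $n$ at which $N_n$ grows, and when the solution places all degrees at the order $\sqrt n$ they prove a law of large numbers. In Stegehuis et al.\ \cite{SHL} the same principle is applied to the variance. Janssen et al.\ \cite{JLS} computed the expected numbers of cliques and cycles and found an extra logarithm for even cycles. Stegehuis and Zwart \cite{SZ} showed that the large deviations of the triangle count change their nature at $\gamma=4/3$. In a related spatial model, Hirsch and Owada \cite{HO} proved stable limit theorems for counts of trees and cliques. To our knowledge three questions have remained open for \eqref{model}. What is the exact order of $N_n$ when the optimizer is not unique? What is the limit of the normalized count in general? When are the fluctuations Gaussian, and what are they otherwise?

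We answer all three for every $H$. For $B\subset V$ let $i_j(B)$ be the number of vertices of degree $j$ in the graph $H-B$, and set
\begin{equation}\label{q}
q(B)=\gamma\big(i_0(B)-|B|\big)+(\gamma-1)\,i_1(B),\qquad
\beta=\max_{B\ne\emptyset}q(B)-q(\emptyset).
\end{equation}
The index $\beta$ measures the gain from placing a part of $H$ on the hubs, that is, on the vertices with weight of order $n^{1/\gamma}$. Our results can be summarized in this way.
\begin{itemize}
\item If $\beta>0$, the normalized count converges in law to a non-degenerate U-statistic of a Poisson process (Theorem \ref{hubthm}).
\item If $-\gamma/2<\beta\le0$, a law of large numbers holds, and the fluctuations converge to a compensated Poisson U-statistic with infinite variance (Theorems \ref{lln} and \ref{nclt}).
\item If $\beta\le-\gamma/2$, a law of large numbers holds, and the fluctuations are Gaussian (Theorems \ref{lln} and \ref{clt}).
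\end{itemize}
The powers of $\log n$ in the rates are given by the longest chain of sets attaining the maximum in \eqref{q}.

The strategy comes from the work of Podolskij et al.\ \cite[Section 4]{PSV} on V-statistics of discontinuous semimartingales. There, some arguments of the kernel are occupied by large jumps and the others by typical increments. One freezes the former, proves a limit theorem for the latter which is uniform in the frozen values, and inserts the jumps afterwards. For us the hubs take the place of the jumps. Two new difficulties arise. First, the kernel depends on $n$ and the remaining arguments range over a continuum of scales, which is the source of the logarithms. We handle this by cutting the optimization problem of \cite{HLS} into layers. Second, the edges are random, and overlapping copies have to be controlled for every $H$ at once. This is done by a monotonicity argument. Induced subgraphs and the configuration model are not treated.

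Section \ref{prel} fixes the assumptions and the notation. Section \ref{hub} contains the basic estimates, the uniform limit theorem and the case $\beta>0$. Section \ref{bulk} treats $\beta\le0$: we give the law of large numbers, then the two fluctuation theorems, then some examples. The analytic arguments are collected in the appendix.

\section{Preliminaries}\label{prel}

Let $X_1,X_2,\dots$ be independent with $\PP(X_i>w)=w^{-\gamma}$ for $w\ge1$. We write $W_i=\varphi(X_i)$, where $\varphi\ge0$ is non-decreasing and $\varphi(w)/w\to1$ as $w\to\infty$. By the quantile transformation this covers every weight distribution in \eqref{model}, and a constant factor in the tail can be absorbed into $\kappa$. Put $\mu=\E W_1$. The function $\kappa:[0,\infty)\to[0,1]$ is assumed to be continuous and non-decreasing with
\[
\lim_{x\to0}\kappa(x)/x=\kappa_0\in(0,\infty),\qquad \lim_{x\to\infty}\kappa(x)=1.
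\]
The edge probabilities then satisfy
\begin{equation}\label{dom}
p(w,w'):=\kappa\big(\varphi(w)\varphi(w')/n\big)\le C\,\bar p(w,w'),\qquad \bar p(w,w'):=1\wedge(ww'/n).
\end{equation}

The graph $H$ has $k\ge3$ vertices, of which $\ell$ are leaves. A copy of $H$ is an injective map $V\to\{1,\dots,n\}$ that sends edges to edges. For $K\in[1,\infty]$ let $N_n(K)$ count the copies which use only vertices with $X_i\le Kn^{1/\gamma}$. Thus $N_n(\infty)=N_n$ and
\begin{equation}\label{trunc}
\PP\big(N_n\ne N_n(K)\big)\le\PP\big(\max_{i\le n}X_i>Kn^{1/\gamma}\big)\le K^{-\gamma}.
\end{equation}
The moments of $N_n$ can be dominated by weights that are too large to appear in a typical sample. We therefore work with
\[
m_n=\E N_n(1),\qquad \sigma_n^2=\Var N_n(1).
\]

For $B\subset V$ let $A(B)$ be the set of vertices of degree at most one in $H-B$. In particular $A(\emptyset)$ is the set of leaves and $q(\emptyset)=(\gamma-1)\ell$. A set $B\neq\emptyset$ is called \emph{optimal} if $q(B)=q(\emptyset)+\beta$. Let $r\ge0$ be the largest integer for which there is a chain $\cc=(B_0\subsetneq\dots\subsetneq B_r)$ of optimal sets. We denote the set of these longest chains by $\mathcal C$ and write $D=D(\cc)=B_0$. The rates are expressed through
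\begin{gather*}
M=\tfrac12\log n,\qquad L=\big(\tfrac1\gamma-\tfrac12\big)\log n,\\
a_n=n^{(k-\ell)(1-\gamma/2)+\ell/2}=e^{\gamma kL+q(\emptyset)M},\qquad b_n=a_ne^{\beta L}L^r.
\end{gather*}
Note that $n^{1/\gamma}=\sqrt n\,e^L$ and that $L/M$ is a constant in $(0,1)$. The \emph{level} of a number $w\ge1$ is $\lev(w)=\lfloor(\log(w/\sqrt n))^+\rfloor$, and the level of the vertex $i$ is $\lev(X_i)$.

Let $\Pi$ be a Poisson process on $(0,\infty)$ with intensity $\nu(dz)=\gamma z^{-\gamma-1}dz$, and let $\Pi_n=\{X_i/n^{1/\gamma}:i\le n\}$. We have
\begin{equation}\label{int}
n\,\PP\big(X_1/(\sqrt n\,e^y)\in dz\big)=e^{\gamma(L-y)}\nu(dz)\qquad\text{on }\{z\ge e^{-M-y}\}.
\end{equation}
Taking $y=L$ shows that the law of $\Pi_n\cap(\varepsilon,\infty)$ converges in total variation to that of $\Pi\cap(\varepsilon,\infty)$ for each $\varepsilon>0$. For a set $\Gamma$ we write $\Gamma^B_{\neq}$ for the families of distinct points of $\Gamma$ indexed by $B$. Recall that $\E\sum_{z\in\Pi^B_{\neq}}f(z)=\int f\,d\nu^B$ for $f\ge0$.

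Finally, $(X_v)_{v\in V}$ denotes a family of independent copies of $X_1$, and $\|\cdot\|$ is the maximum norm. The letters $c$ and $C$ stand for positive constants which may depend on $H$, the model and $K$, but not on $n$, and outside the appendix not on $\varepsilon$. All estimates are meant for sufficiently large $n$.

\section{The hub dominated case}\label{hub}

The star with $m\ge2$ leaves shows what to expect when $\beta>0$. Its count is close to $(\kappa_0\mu)^m\sum_iW_i^m$. After division by $n^{m/\gamma}$ this converges in law to $(\kappa_0\mu)^m\sum_{z\in\Pi}z^m$, so the center sits on a hub and the leaves are averaged out. For general $H$ several vertices sit on hubs, and the average over the others is a more complicated function of their weights. The tools of the first two subsections will also be used in Section \ref{bulk}.

\subsection{Moment estimates}

The first lemma sorts the copies by their highest level. Its proof is in the appendix.

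\begin{lemma}\label{first}
For all integers $0\le y\le M-1$,
\[
n^k\,\E\Big[\prod_{uv\in E}\bar p(X_u,X_v)\,\one\{\max_v\lev(X_v)=y\}\Big]\le Ca_n(1+y)^re^{\beta y}.
\]
\end{lemma}

Fix $K<\infty$, let $L_K=\lfloor L+\log K\rfloor+1$, and define
\[
T(y)=a_n\sum_{j=y}^{L_K}(1+j)^re^{\beta j},\qquad y=0,\dots,L_K.
\]
By \eqref{dom}, the expected number of copies in $N_n(K)$ with a vertex of level at least $y$ is at most $CT(y)$. With $\beta^-=\max(-\beta,0)$ we have
\begin{equation}\label{T}
T(y)\le Cb_n(1+|L-y|)e^{\beta^-(L-y)},\qquad\text{and}\qquad T(y)\le Ca_n(1+y)^re^{\beta y}\ \text{ if }\beta<0.
\end{equation}
In particular,
\begin{equation}\label{shell}
0\le\E[N_n(K)-N_n(1)]\le CT(\lfloor L\rfloor)\le Cb_n.
\end{equation}
For overlapping copies we need to bound the number of ways to complete a partial copy. For $\emptyset\ne S\subset V$ and $w\in[1,\infty)^S$ put
\[
\bar\Phi_S(w)=n^{k-|S|}\,\E\Big[\prod_{uv\in E,\ \{u,v\}\not\subset S}\bar p(X_u,X_v)\prod_{v\notin S}\one\{X_v\le Kn^{1/\gamma}\}\ \Big|\ X_v=w_v,\ v\in S\Big].
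\]

\begin{lemma}\label{pairs}
\begin{itemize}
\item[(i)] If $w_v\le Kn^{1/\gamma}$ and $y_v=\lev(w_v)$ for $v\in S$, then
\[
\bar\Phi_S(w)\le C\,T\big(\max_{v\in S}y_v\big)\prod_{v\in S}e^{-\gamma(L-y_v)}.
\]
\item[(ii)] Let $j\in\{1,2\}$. Consider the ordered pairs of copies in $N_n(K)$ which have at least $j$ common vertices of level at most $y$, one of them of level exactly $y$. Their expected number is at most $C\,T(y)^2e^{-j\gamma(L-y)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\bar\Phi_S$ is non-decreasing in each argument. Hence $\bar\Phi_S(w)\le\bar\Phi_S(w')$ whenever $\lev(w'_v)=y_v+1$ for all $v\in S$. All these $w'_v$ exceed $\sqrt n$, so $\bar p(w'_u,w'_v)=1$, and the edges inside $S$ can be put back into the product at no cost. Integrate each $w_v'$ over its level with respect to $n\PP(X_1\in\cdot)$. By \eqref{int} that level has mass $ce^{\gamma(L-y_v)}$. By Lemma \ref{first} the integral of $\bar\Phi_S(w')$ is at most $CT(\max_v y_v)$.

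(ii) The expected number of choices for the first copy is at most $CT(y)$. There are boundedly many ways to choose the set $S$ of vertices which the second copy shares with the first, together with their images. Every edge of the second copy that does not lie inside $S$ contains a new vertex. So, given the weights and edges of the first copy, the expected number of second copies is at most $C\bar\Phi_S(w)$, where $w$ lists the values $X_i$ of the shared vertices. Now apply (i), using that $T$ is non-increasing and that every factor $e^{-\gamma(L-y_v)}$ is bounded.
\end{proof}

\subsection{Uniform limit theory for frozen hubs}

We now introduce the limiting kernels. Let $\cc=(B_0\subsetneq\dots\subsetneq B_r)\in\mathcal C$. Give each leaf the height $h_v=-\infty$ and every other vertex the height
\[
h_v=\#\{j:v\in B_j\}-\#\{j:v\in A(B_j)\}.
\]
Choose vertices $v_j\in B_j\setminus B_{j-1}$ for $1\le j\le r$, and let $F$ be the set of non-leaves outside $D\cup\{v_1,\dots,v_r\}$. We will see in Lemma \ref{nest} that optimal sets contain no leaves. For $z\in(0,\infty)^D$ define
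\begin{equation}\label{rho}
\rho_\cc(z)=\frac{\gamma^r\mu^\ell}{r!}\int\prod_{\substack{uv\in E\\h_u+h_v=0}}\kappa(z_uz_v)\prod_{\substack{uv\in E\\h_u+h_v<0}}(\kappa_0z_uz_v)\ \prod_{v\in F}\nu(dz_v),
\end{equation}
where $z_v=1$ for the leaves and for $v_1,\dots,v_r$. For $\emptyset\ne B\subset V$ and $0<\varepsilon<1$ set
\[
\rho_{B,\varepsilon}(z)=\sum_{\cc\in\mathcal C:\ B\subset D}\ \int_{(0,\varepsilon]^{D\setminus B}}\rho_\cc(z,z')\,\nu^{D\setminus B}(dz'),\qquad z\in(0,\infty)^B.
\]
These functions are the limits of
\[
\Phi^{n,y}_{B,\varepsilon}(z)=n^{k-|B|}\,\E\Big[\prod_{uv\in E,\ \{u,v\}\not\subset B}p(X_u,X_v)\prod_{v\notin B}\one\{X_v\le\varepsilon\sqrt n\,e^y\}\ \Big|\ X_v=z_v\sqrt n\,e^y,\ v\in B\Big].
\]
The hubs correspond to $y=L$, but smaller values of $y$ will be needed as well.

\begin{proposition}\label{unif}
Let $B\ne\emptyset$ and $0<\varepsilon<1\le K<\infty$. Then $\rho_{B,\varepsilon}$ is bounded on $[\varepsilon,K]^B$, and
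\[
\sup_{z\in[\varepsilon,K]^B}\bigg|\frac{e^{\gamma|B|(L-y)}\,\Phi^{n,y}_{B,\varepsilon}(z)}{a_n\,y^re^{\beta y}}-\rho_{B,\varepsilon}(z)\bigg|\to0
\]
as $y\to\infty$, uniformly over all $n$ with $L\ge y$.
\end{proposition}

\begin{lemma}\label{kern}
Each $\rho_\cc$ is finite, strictly positive, non-decreasing in every argument and homogeneous of degree $\gamma|D|+\beta$. Moreover,
\[
c_*:=\sum_{\cc\in\mathcal C}\int_{\{1/e<\|z\|\le1\}}\rho_\cc\,d\nu^D\in(0,\infty).
\]
\end{lemma}

Both statements are proved in the appendix. To insert the hubs, put
\[
Y(\varepsilon,K)=\sum_{B\ne\emptyset}\ \sum_{z\in(\Pi\cap(\varepsilon,K])^B_{\neq}}\rho_{B,\varepsilon}(z),\qquad K\in[1,\infty],
\]
and define $Y_n(\varepsilon,K)$ in the same way from $\Pi_n$. These sums are finite. By the convergence in total variation, $Y_n(\varepsilon,K)\schw Y(\varepsilon,K)$ jointly for finitely many pairs $(\varepsilon,K)$. The copies that avoid the hubs are accounted for by the constant $m_n(\varepsilon)=\Phi^{n,L}_{\emptyset,\varepsilon}$.

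\begin{proposition}\label{freeze}
Let $\beta>-\gamma/2$. For all $K\in[1,\infty]$ and $\eta>0$,
\begin{equation}\label{fr1}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\PP\Big(\Big|\frac{N_n(K)-m_n(\varepsilon)}{b_n}-Y_n(\varepsilon,K)\Big|>\eta\Big)=0.
\end{equation}
Furthermore, for each $\varepsilon\in(0,1)$,
\begin{equation}\label{fr2}
\big(m_n-m_n(\varepsilon)\big)/b_n\to\E Y(\varepsilon,1).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{trunc} it suffices to consider $K<\infty$. Call $i$ a hub if $X_i>\varepsilon n^{1/\gamma}$. Let $\mathcal H$ be the $\sigma$-field generated by the set of hubs, their values $X_i$ and the edges between them. Given $\mathcal H$, the indicators of two copies are independent unless the copies share a vertex which is not a hub. Lemma \ref{pairs}(ii) and \eqref{T} therefore give
\[
\E\Var\big(N_n(K)\mid\mathcal H\big)\le C\sum_{y\le L+\log\varepsilon}T(y)^2e^{-\gamma(L-y)}
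\le Cb_n^2\sum_{y\le L+\log\varepsilon}(1+L-y)^2e^{-(\gamma-2\beta^-)(L-y)}.
\]
Since $2\beta^-<\gamma$, the last sum tends to $0$ as $\varepsilon\to0$, uniformly in $n$. We may thus replace $N_n(K)$ in \eqref{fr1} by its conditional expectation.

Fix $\varepsilon$. The number $J$ of hubs is bounded in probability, and two hubs are adjacent with probability at least $\kappa(\varphi(\varepsilon n^{1/\gamma})^2/n)\to1$. So with probability tending to one all hubs are adjacent, and on that event
\[
\E[N_n(K)\mid\mathcal H]=\sum_{B\subset V}\frac{(n-J)_{k-|B|}}{(n-\varepsilon^{-\gamma})^{k-|B|}}\sum_{z\in(\Pi_n\cap(\varepsilon,K])^B_{\neq}}\Phi^{n,L}_{B,\varepsilon}(z),
\]
where $(n)_j$ is the falling factorial. The fractions are $1+O_\PP(1/n)$. By Proposition \ref{unif}, the terms with $B\ne\emptyset$ add up to $b_n(Y_n(\varepsilon,K)+o_\PP(1))$. The term $B=\emptyset$ is $m_n(\varepsilon)+o_\PP(b_n)$, because
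\[
m_n(\varepsilon)\le CT(0)\le Cb_nLe^{\gamma L/2}=o(nb_n).
\]
This proves \eqref{fr1}. Similarly, by \eqref{int},
\[
m_n=\frac{(n)_k}{n^k}\sum_{B\subset V}\int_{(\varepsilon,1]^B}\Phi^{n,L}_{B,\varepsilon}(z)\prod_{uv\in E,\ u,v\in B}p(z_un^{1/\gamma},z_vn^{1/\gamma})\,\nu^B(dz).
\]
The product tends to one uniformly, and \eqref{fr2} follows.
\end{proof}

\subsection{The limit theorem}

\begin{theorem}\label{hubthm}
If $\beta>0$, then
\[
\frac{N_n}{b_n}\schw Y:=\sum_{\cc\in\mathcal C}\ \sum_{z\in\Pi^{D}_{\neq}}\rho_\cc(z).
\]
The limit is almost surely finite and positive. For each $\cc\in\mathcal C$ and all large $t$ it satisfies
\begin{equation}\label{tail}
\PP(Y>t)\ge ct^{-\alpha},\qquad\alpha=\frac{\gamma|D|}{\gamma|D|+\beta}.
\end{equation}
In particular, it is not constant.
\end{theorem}

\begin{remark}
No uniqueness of the optimal set is required. Incomparable optimal sets only add terms to the limit, whereas each further member of the longest chain costs a factor $\log n$ in the rate.
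\end{remark}

We will use the following standard fact \cite[Theorem 3.2]{Bi}. Suppose that $\xi_n(\varepsilon)\schw\xi(\varepsilon)$ as $n\to\infty$, that $\xi(\varepsilon)\schw\xi$ as $\varepsilon\to0$, and that $\lim_{\varepsilon\to0}\limsup_n\PP(|\xi_n-\xi_n(\varepsilon)|>\eta)=0$ for all $\eta>0$. Then $\xi_n\schw\xi$.

\begin{proof}[Proof of Theorem \ref{hubthm}]
By Lemma \ref{kern}, the integral of $\rho_\cc$ over $\{e^{-j-1}<\|z\|\le e^{-j}\}$ is at most $c_*e^{-\beta j}$ for $j\in\mathbb Z$. Since $\beta>0$, the kernel is $\nu^D$-integrable on $(0,K]^D$ for every $K<\infty$. The part $Y(K)$ of $Y$ which uses only points in $(0,K]$ is therefore integrable, and
\[
\E|Y(\varepsilon,K)-Y(K)|\le2\sum_{\cc\in\mathcal C}\int_{(0,K]^D}\rho_\cc(z)\one\{\min_vz_v\le\varepsilon\}\,\nu^D(dz)\to0\qquad(\varepsilon\to0).
\]
As $\Pi$ is almost surely bounded, $Y$ is finite and $Y(\varepsilon,\infty)\toop Y$. Lemma \ref{first} gives $m_n(\varepsilon)\le C\varepsilon^\beta b_n$. The convergence of $N_n/b_n$ now follows from \eqref{fr1}.

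For $s\ge1$ the process $\Pi$ has at least $|D|$ points above $s$ with probability at least $cs^{-\gamma|D|}$. On this event, by Lemma \ref{kern},
\begin{equation}\label{big}
\sum_{z\in(\Pi\cap(1,\infty))^D_{\neq}}\rho_\cc(z)\ge s^{\gamma|D|+\beta}\rho_\cc(1,\dots,1).
\end{equation}
This proves \eqref{tail}.
\end{proof}

\section{The bulk dominated case}\label{bulk}

When $\beta\le0$, most copies avoid the hubs and the count is concentrated. Two sources of fluctuation then compete. The copies that do use hubs contribute the order $b_n$. The number of vertices with weight of order $\sqrt n$ is of order $e^{\gamma L}$, and its variation contributes the order $a_ne^{-\gamma L/2}$. Comparing the two explains the threshold $\beta=-\gamma/2$.

\subsection{Law of large numbers}

Let $V^\circ$ be the set of non-leaves, let $\ell_v$ be the number of leaves adjacent to $v$, and put
\[
c_0=(\kappa_0\mu)^\ell\int\prod_{uv\in E,\ u,v\in V^\circ}\kappa(z_uz_v)\prod_{v\in V^\circ}z_v^{\ell_v}\,\nu(dz_v).
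\]

\begin{theorem}\label{lln}
If $\beta<0$, then $0<c_0<\infty$ and $N_n/a_n\toop c_0$. If $\beta=0$, then
\[
\frac{N_n}{a_nL^{r+1}}\toop\frac{c_*}{r+1}.
\]
\end{theorem}

\begin{remark}
For graphs without leaves and $\beta<0$ this is the law of large numbers of \cite{HLS} in the present model. By Theorem \ref{hubthm}, the condition $\beta\le0$ is also necessary for a law of large numbers.
\end{remark}

\begin{proof}
The corresponding statement for the mean is verified in the appendix.

\begin{proposition}\label{mean}
If $\beta<0$, then $m_n/a_n\to c_0\in(0,\infty)$. If $\beta=0$, then $m_n/(a_nL^{r+1})\to c_*/(r+1)$.
\end{proposition}

In both cases $b_n=o(m_n)$, so $\E N_n(K)\sim m_n$ for every $K<\infty$ by \eqref{shell}. Disjoint copies are independent, and Lemma \ref{pairs}(ii) yields
\begin{equation}\label{var}
\Var N_n(K)\le C\sum_{y=0}^{L_K}T(y)^2e^{-\gamma(L-y)}.
\end{equation}
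By \eqref{T} the right side is $O(b_n^2)$ if $\beta=0$. If $\beta<0$ it is $o(a_n^2)$, by dominated convergence. Hence $N_n(K)/m_n\toop1$, and \eqref{trunc} completes the proof.
\end{proof}

\subsection{Non-central limit theorem}

For $\beta\le0$ the kernels are no longer integrable at the origin, and the Poisson sums have to be compensated.

\begin{theorem}\label{nclt}
Let $-\gamma/2<\beta\le0$. Then the limit
\[
Z=\lim_{\varepsilon\to0}\big(Y(\varepsilon,\infty)-\E Y(\varepsilon,1)\big)
\]
exists in probability, and
\[
\frac{N_n-m_n}{b_n}\schw Z.
\]
The bound \eqref{tail} holds for $Z$, with $\alpha<2$. In particular $\E Z^2=\infty$.
\end{theorem}

\begin{remark}\label{stable}
If $|D|=1$ for every $\cc\in\mathcal C$, then $Z$ is a positive multiple of
\[
\lim_{\varepsilon\to0}\Big(\sum_{z\in\Pi,\ z>\varepsilon}z^{\gamma+\beta}-\int_\varepsilon^1z^{\gamma+\beta}\nu(dz)\Big),
\]
which is a totally skewed stable variable of index $\gamma/(\gamma+\beta)$. In general several hubs interact in the limit.
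\end{remark}

\begin{proof}
Put $Z(\varepsilon,K)=Y(\varepsilon,K)-\E Y(\varepsilon,1)$ and $Z_n(\varepsilon,K)=Y_n(\varepsilon,K)-\E Y(\varepsilon,1)$. By Proposition \ref{freeze},
\[
\theta(\varepsilon):=\limsup_{n\to\infty}\PP\Big(\Big|\frac{N_n(K)-m_n}{b_n}-Z_n(\varepsilon,K)\Big|>\eta\Big)\to0\qquad(\varepsilon\to0)
\]
for all $K\in[1,\infty]$ and $\eta>0$. The joint convergence of the variables $Z_n(\varepsilon,K)$ gives
\[
\PP\big(|Z(\varepsilon,K)-Z(\varepsilon',K)|>2\eta\big)\le\theta(\varepsilon)+\theta(\varepsilon').
\]
So $Z(\varepsilon,K)$ converges in probability to some $Z(K)$ as $\varepsilon\to0$, and $(N_n(K)-m_n)/b_n\schw Z(K)$. The case $K=\infty$ is the asserted convergence.

The difference $Z-Z(1)$ is at least the sum on the left of \eqref{big}. That sum is independent of $Z(1)$, which is a function of $\Pi\cap(0,1]$. Since $\gamma|D|+\beta>0$, the tail bound follows as in Theorem \ref{hubthm}. Finally $\alpha<2$ because $\beta>-\gamma|D|/2$.
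\end{proof}

\subsection{Central limit theorem}

\begin{theorem}\label{clt}
If $\beta\le-\gamma/2$, then
\[
\frac{N_n-m_n}{\sigma_n}\schw\mathcal N(0,1).
\]
Moreover $c\,\omega_n\le\sigma_n\le C\omega_n$, where
\[
\omega_n=\begin{cases}a_n\,n^{-(2-\gamma)/4},&\text{if }\beta<-\gamma/2,\\ a_n\,n^{-(2-\gamma)/4}L^{r+1/2},&\text{if }\beta=-\gamma/2.\end{cases}
\]
\end{theorem}

\begin{proof}
Note that $n^{-(2-\gamma)/4}=e^{-\gamma L/2}$, so $b_n=o(\omega_n)$. By \eqref{trunc} and \eqref{shell} we have $N_n-N_n(1)=o_\PP(\omega_n)$, and it is enough to treat $N_n(1)$. Let $K=1$ and $\tau_y=T(y)^2e^{-\gamma(L-y)}$. From \eqref{T},
\[
\tau_y\le Ca_n^2e^{-\gamma L}(1+y)^{2r}e^{(2\beta+\gamma)y}.
\]
In both cases this implies
\begin{equation}\label{tau}
\sum_{y=0}^{L_1}\tau_y\le C\omega_n^2,\qquad\sum_{y=0}^{L_1}\tau_ye^{-\gamma(L-y)}=o(\omega_n^2).
\end{equation}
The first bound and \eqref{var} give $\sigma_n\le C\omega_n$.

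We use the projection method of H\'ajek \cite{Ha}. Define
\[
f_n(w)=\sum_{v\in V}\E\Big[\prod_{uu'\in E}p(X_u,X_{u'})\prod_{u\in V}\one\{X_u\le n^{1/\gamma}\}\ \Big|\ X_v=w\Big],\qquad g_n=(n-1)_{k-1}f_n.
\]
The orthogonal projection of $N_n(1)-m_n$ onto sums of functions of single $X_i$ is
\[
S_n=\sum_{i=1}^n\big(g_n(X_i)-\E g_n(X_i)\big).
\]
Write $\sigma_n^2$ as a sum of covariances over pairs of injective maps. The pairs with exactly one common vertex contribute $(n)_{2k-1}\Var f_n(X_1)\le\Var S_n$. To the pairs with at least two common vertices we apply Lemma \ref{pairs}(ii), with $j=2$ and $y$ the highest common level. Thus
\begin{equation}\label{proj}
\Var\big(N_n(1)-S_n\big)=\sigma_n^2-\Var S_n\le C\sum_y\tau_ye^{-\gamma(L-y)}=o(\omega_n^2).
\end{equation}
Lemma \ref{pairs}(i) and \eqref{tau} also give
\begin{equation}\label{lind}
\sup_wg_n(w)^2\le C\max_y\tau_ye^{-\gamma(L-y)}=o(\omega_n^2).
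\end{equation}

It remains to prove $\Var S_n\ge c\,\omega_n^2$. Once this is known, \eqref{lind} implies Lindeberg's condition for $S_n$, and \eqref{proj} finishes the proof. Since $n(\E g_n(X_1))^2=k^2m_n^2/n=o(\omega_n^2)$, we need a lower bound for $n\E g_n(X_1)^2$.

Suppose first that $\beta<-\gamma/2$. Restrict the non-leaves to values in $[\sqrt n,e\sqrt n]$, and the leaves to a fixed compact interval on which $\varphi>0$. This shows that
\[
g_n(w)\ge ce^{\gamma L(k-\ell-1)}n^{\ell/2}=ca_ne^{-\gamma L}\qquad\text{for }w\in[\sqrt n,e\sqrt n].
\]
By \eqref{int} we obtain $n\E g_n(X_1)^2\ge ca_n^2e^{-\gamma L}$, as required.

Now let $\beta=-\gamma/2$. Take $\cc\in\mathcal C$ and $v\in D(\cc)$. By Lemma \ref{kern} the function $\rho_{\{v\},1/e}$ is bounded away from zero on $[1/e,1]$. Proposition \ref{unif} provides a constant $y_0$ such that
\[
g_n(z\sqrt n\,e^y)\ge c\,\Phi^{n,y}_{\{v\},1/e}(z)\ge ca_ny^re^{\beta y}e^{-\gamma(L-y)}\qquad(y_0\le y\le L,\ 1/e<z\le1).
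\]
Summing over the integers $y$ and using \eqref{int}, we find
\[
n\E g_n(X_1)^2\ge ca_n^2e^{-\gamma L}\sum_{y_0\le y\le L}y^{2r}\ge c\,\omega_n^2.\qedhere
\]
\end{proof}

The limits in Theorems \ref{hubthm} and \ref{nclt} are non-degenerate and not Gaussian. The convergence of types theorem therefore yields the analogue of Ruci\'nski's criterion.

\begin{corollary}
There are constants $c_n\in\mathbb R$ and $d_n>0$ with $(N_n-c_n)/d_n\schw\mathcal N(0,1)$ if and only if $\beta\le-\gamma/2$.
\end{corollary}

\begin{example}[Cycles]
A non-empty set $B$ cuts a cycle into $|B|$ gaps. A gap contributes $-\gamma$, $0$ or $\gamma-2$ to $q(B)$, according as it has no vertex, one vertex or more.

For the odd cycle $C_{2m+1}$ this gives $\beta=\gamma-2$ and $r=m-1$. Its count is asymptotically normal if and only if $\gamma\le4/3$, that is $\tau\le7/3$. Otherwise it is asymptotically stable of index $\gamma/(2\gamma-2)$, by Remark \ref{stable}. For triangles the fluctuations have the order
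\[
n^{5(2-\gamma)/4}\quad(\gamma<4/3),\qquad n^{5/6}\sqrt{\log n}\quad(\gamma=4/3),\qquad n^{5-2\gamma-2/\gamma}\quad(\gamma>4/3).
\]
So the large deviation threshold of \cite{SZ} also governs the typical fluctuations.

For the even cycle $C_{2m}$ we have $\beta=0$ and $r=0$. The count is concentrated at the order $n^{m(2-\gamma)}\log n$. Its fluctuations are smaller only by a factor $\log n$, and they come from $m$ interacting hubs.
\end{example}

\begin{example}[Cliques and bipartite graphs]
For the complete graph $K_k$ with $k\ge4$ we have $\beta=-\gamma$, so the count is asymptotically normal for every $\gamma\in(1,2)$. For $K_{2,m}$ with $m\ge3$ the smaller side is the only optimal set, $\beta=(m-2)\gamma$, and
\[
\frac{N_n}{n^{m(2-\gamma)}}\schw\sum_{(z,z')\in\Pi^2_{\neq}}\Big(\int\kappa(zw)\kappa(z'w)\,\nu(dw)\Big)^m.
\]
\end{example}

\section{Appendix}

\subsection{The layer decomposition}

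We use the coordinates $x_v=\log(X_v/\sqrt n)\ge-M$. In these coordinates $n\PP(X_v\in\cdot)$ has the density $e^{\gamma L}\gamma e^{-\gamma x_v}$, and $\bar p(X_u,X_v)=e^{-(x_u+x_v)^-}$. The relevant exponent is thus
\[
\Psi(x)=-\gamma\sum_{v\in V}x_v-\sum_{uv\in E}(x_u+x_v)^-,
\]
which is concave, positively homogeneous and Lipschitz. Up to a change of variables it is the objective function of \cite{HLS}.

For $x\in[-M,M]^V$ and $0<t<M$, the \emph{layer} of $x$ at $t$ is the sign vector with entries $\one\{x_v>t\}-\one\{x_v<-t\}$. For $\chi\in\{-1,0,1\}^V$ let $t_\chi(x)$ be the Lebesgue measure of the set of $t$ at which the layer equals $\chi$. Clearly $|t_\chi(x)-t_\chi(x')|\le k\|x-x'\|$. The sum of the entries at $u$ and $v$ never has the opposite sign to $x_u+x_v$. Consequently
\begin{equation}\label{layer}
\sum_\chi t_\chi=M,\qquad x=\sum_\chi t_\chi\,\chi,\qquad\Psi(x)=\sum_\chi t_\chi\Psi(\chi).
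\end{equation}
This is the signed form of the Lov\'asz extension, familiar from the theory of bisubmodular functions \cite{Qi}. Call $\chi$ \emph{positive} if it has an entry $+1$. Then $x^*:=\max_vx_v^+$ is the sum of $t_\chi$ over the positive $\chi$.

For disjoint sets $A,B\subset V$ we have
\[
\Psi(\one_B-\one_A)=-\gamma|B|+\sum_{v\in A}\big(\gamma-\deg_{H-B}(v)\big).
\]
Since $1<\gamma<2$, for given $B$ this is maximal exactly at $A=A(B)$, and the maximum is $q(B)$. Write $\chi_B=\one_B-\one_{A(B)}$. We obtain
\begin{equation}\label{Lam}
\begin{gathered}
\Psi(x)=q(\emptyset)M+\beta x^*-\Lambda(x),\qquad\Lambda(x)=\sum_\chi t_\chi\lambda(\chi),\\
\lambda(\chi)=q(\emptyset)+\beta\,\one\{\chi\text{ positive}\}-\Psi(\chi)\ge0.
\end{gathered}
\end{equation}
Here $\lambda(\chi)=0$ if and only if $\chi=\chi_B$ with $B$ empty or optimal. Such layers are called \emph{free}.

\begin{lemma}\label{nest}
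An optimal set $B$ contains no leaf, and so $A(\emptyset)\subset A(B)$. If $B\subset B'$ are both optimal, then $A(B)\subset A(B')$.
\end{lemma}

\begin{proof}
Let $u\in B$ be a leaf with neighbor $v$, which is not a leaf. Removing $u$ from $B$ increases $q$ by at least $\gamma+(\gamma-1)-1>0$, so $B$ can be optimal only if $B=\{u\}$. But $q(\{u\})\le q(\emptyset)-\gamma$, whereas $q(\{v\})\ge q(\emptyset)-\gamma+1$.

For the second claim, concavity and homogeneity give $\Psi(\chi_B+\chi_{B'})\ge2q(B)$. The vector $\chi_B+\chi_{B'}$ is the sum of its layers at $t=1/2$ and $t=3/2$. Both are positive, so $\Psi$ is at most $q(B)$ on each, and by \eqref{layer} equality holds for both. The second layer is $\one_B-\one_{A(B)\cap A(B')}$. Hence $A(B)\cap A(B')=A(B)$.
\end{proof}

For $y\ge0$ let $\Delta_y=\{x\in[-M,M]^V:y\le x^*\le y+1\}$. Let $\Delta'_y$ consist of those $x\in\Delta_y$ for which at most $r$ optimal sets $B$ satisfy $t_{\chi_B}\ge3\sqrt y$.

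\begin{lemma}\label{vol}
Uniformly in $n$,
\[
\int_{\Delta_y}e^{-\Lambda(x)/2}dx\le C(1+y)^r,\qquad\int_{\Delta_y'}e^{-\Lambda(x)/2}dx=o(y^r)\quad(y\to\infty).
\]
\end{lemma}

\begin{proof}
Split the cube into finitely many simplices by fixing the signs of the $x_v$ and the order of the $|x_v|$. On each of them only $k+1$ nested layers occur, one of which is $0$. Their lengths $t_\chi$ add up to $M$, and any $k$ of these lengths are coordinates with Jacobian one. At most one non-positive layer is free. Omit its length from the coordinates, or omit the length of the layer $0$ if there is no such layer.

Each non-free coordinate carries the integrable weight $e^{-\lambda(\chi)t_\chi/2}$. The free positive layers correspond to a chain of optimal sets, so their number $m$ is at most $r+1$. Given the other coordinates, the sum of their lengths is confined to an interval of length at most one in $[0,y+1]$. They therefore fill a volume of at most $(1+y)^{(m-1)^+}$, which proves the first bound.

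On $\Delta_y'$ with $r\ge1$, either $m\le r$ or one of these $r+1$ lengths is below $3\sqrt y$. The volume is then $O(y^{r-1/2})$. If $r=0$, the non-free positive lengths add up to at least $y-3\sqrt y$, and the integral tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{first}]
By \eqref{Lam}, the left side is at most $a_n\gamma^k\int_{\Delta_y}e^{\beta x^*-\Lambda(x)}dx$. Apply Lemma \ref{vol}.
\end{proof}

\subsection{Proof of Proposition \ref{unif}}

Put $x_v=y+\log z_v$ for $v\in B$, and let the other coordinates range over $Q=[-M,y+\log\varepsilon]^{V\setminus B}$. The quotient in the proposition equals $y^{-r}\int_QG(x)\,dx$, where
\[
G(x)=e^{-q(\emptyset)M-\beta y-\gamma|B|y}\prod_{uv\in E,\ \{u,v\}\not\subset B}p(\sqrt ne^{x_u},\sqrt ne^{x_v})\prod_{v\notin B}\gamma e^{-\gamma x_v}.
\]
Here $x^*=y+O(1)$, so $G\le Ce^{-\Lambda}$ by \eqref{dom} and \eqref{Lam}. Note also that $M-y\ge cy$. All estimates below are uniform in $z\in[\varepsilon,K]^B$ and in $n$.

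\smallskip
\noindent\emph{a) The negligible part.} Fix $R\ge1$. Call $x$ \emph{good} if $\Lambda(x)\le R$ and there are $r+1$ optimal sets $B'$ with $t_{\chi_{B'}}\ge2\sqrt y$. Call it \emph{bad} otherwise. Shifting the coordinates in $B$ by a vector in $[0,1]^B$ changes $\Lambda$, $x^*$ and all $t_\chi$ by a bounded amount. A shifted bad point thus lies in one of boundedly many sets $\Delta_{y'}$ with $y'=y+O(1)$, and it either belongs to $\Delta'_{y'}$ or satisfies $\Lambda>R-C$. Averaging over the shifts and applying Lemma \ref{vol} gives
\begin{equation}\label{bad}
y^{-r}\int_{Q}G(x)\one\{x\text{ bad}\}\,dx\le Ce^{-R/2}+o(1).
\end{equation}

\noindent\emph{b) Coordinates on the good part.} Let $\cc\in\mathcal C$ and $s=(s_1,\dots,s_r)$, and put $s_0=y$ and $s_{r+1}=0$. Define
\[
x^\circ(s)=(M-y)\chi_\emptyset+\sum_{j=0}^r(s_j-s_{j+1})\chi_{B_j}.
\]
By Lemma \ref{nest}, $x_v^\circ=-M$ for the leaves and $x^\circ_v=\operatorname{sign}(h_v)\,s_{r+1-|h_v|}$ for the other vertices. In particular $x^\circ_{v_j}=s_j$. Every $x$ can therefore be written uniquely as
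\[
x=x^\circ(s)+\xi,\qquad\xi_{v_1}=\dots=\xi_{v_r}=0,
\]
and the change of variables from $x$ to $(s,\xi)$ has Jacobian one. Let $\Omega_\cc(R')$ be the set on which $\|\xi\|\le R'$ and $s_j-s_{j+1}\ge\sqrt y$ for $0\le j\le r$. On this set the layers of $x^\circ$ are $\chi_\emptyset,\chi_{B_0},\dots,\chi_{B_r}$, and hence
\begin{equation}\label{skel}
\Psi(x^\circ)=q(\emptyset)M+\beta y.
\end{equation}

For $x\in\Omega_\cc(R')$ the layers $\chi_{B_j}$ have length at least $\sqrt y-kR'$, and all other positive layers have length at most $kR'$. The sets $\Omega_\cc(R')$, $\cc\in\mathcal C$, are thus disjoint for large $y$. Conversely, let $x$ be good. Its $r+1$ free positive layers form a chain $\cc\in\mathcal C$, and its non-free layers have total length at most $CR$. By \eqref{layer} and $x^*=y+O(1)$, it follows that $x\in\Omega_\cc(R')$ for every fixed $R'\ge C_1R$ and all large $y$, where $C_1$ is a constant.

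\smallskip
\noindent\emph{c) The limit on $\Omega_\cc(R')$.} On $\Omega_\cc(R')$ all coordinates outside $D$ are at most $y-\sqrt y+R'$. So for large $y$ only chains with $B\subset D$ occur. For these, $\xi_v=\log z_v$ on $B$. The restriction to $Q$ means $\xi_v\le\log\varepsilon$ on $D\setminus B$ and $\xi_v\ge0$ on the leaves, and it is void for the other coordinates. By \eqref{skel},
\[
G(x)=\prod_{uv\in E,\ \{u,v\}\not\subset B}e^{(x_u^\circ+x_v^\circ)^-}p(\sqrt ne^{x_u},\sqrt ne^{x_v})\prod_{v\notin B}\gamma e^{-\gamma\xi_v}.
\]
Put $\zeta_v=\varphi(e^{\xi_v})$ for the leaves and $\zeta_v=e^{\xi_v}$ otherwise. For a non-leaf we have $\sqrt ne^{x_v}\ge e^{M-y-R'}\to\infty$. Hence
\[
p(\sqrt ne^{x_u},\sqrt ne^{x_v})=\kappa\big(e^{x_u^\circ+x_v^\circ}\zeta_u\zeta_v(1+o(1))\big).
\]
The number $x_u^\circ+x_v^\circ$ is at least $\sqrt y$, equal to $0$, or at most $-\sqrt y$, according as $h_u+h_v$ is positive, zero or negative. In these three cases the factor of the edge $uv$ converges uniformly to $1$, $\kappa(\zeta_u\zeta_v)$ and $\kappa_0\zeta_u\zeta_v$. The edges inside $B$, which are absent from $G$, are of the first kind.

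These limits do not depend on $s$, and the range of $s$ has volume $(1+o(1))y^r/r!$. So the integral of $y^{-r}G$ over the union of the sets $\Omega_\cc(R')$ converges, uniformly in $z$, to a bounded function $I_{R'}(z)$. As $R'\to\infty$ the functions $I_{R'}$ increase to $\rho_{B,\varepsilon}$. Indeed, each $v_j$ gives a factor $\gamma$, each leaf gives $\int_0^\infty\varphi(e^\xi)\gamma e^{-\gamma\xi}d\xi=\mu$, and for the remaining vertices $\gamma e^{-\gamma\xi_v}d\xi_v=\nu(d\zeta_v)$.

\smallskip
\noindent\emph{d) Conclusion.} By \eqref{bad} and b), for all $R'\ge C_1R$,
\[
\limsup_{y\to\infty}\ \sup_{n:\,L\ge y}\ \sup_z\Big|y^{-r}\int_QG(x)\,dx-I_{R'}(z)\Big|\le Ce^{-R/2}.
\]
It follows that $I_{R'}$ converges uniformly as $R'\to\infty$. Its limit $\rho_{B,\varepsilon}$ is therefore bounded, and letting $R\to\infty$ proves the proposition. \qed

\subsection{Proofs of the remaining auxiliary results}

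\begin{proof}[Proof of Lemma \ref{kern}]
Positivity and monotonicity are clear from \eqref{rho}. Finiteness follows from Proposition \ref{unif}, because $\rho_\cc\le\rho_{D,\varepsilon}$. Splitting the domain according to the set $B$ of coordinates above $1/e$ gives
\begin{equation}\label{cstar}
c_*=\sum_{B\ne\emptyset}\int_{(1/e,1]^B}\rho_{B,1/e}\,d\nu^B,
\end{equation}
which is finite by the same proposition.

For the homogeneity let $d=\chi_{B_0}-\chi_\emptyset$. This vector equals $1$ on $D$, $-1$ on the vertices of height $-(r+1)$, which belong to $F$, and $0$ elsewhere. It is the derivative of $x^\circ$ with respect to $y$. Differentiating \eqref{skel} in $y$ therefore gives
\[
-\gamma\sum_vd_v+\sum_{uv\in E:\ h_u+h_v<0}(d_u+d_v)=\beta.
\]
Moreover $d_u+d_v=0$ whenever $h_u+h_v=0$. Replacing every $z_v$ in \eqref{rho} by $t^{d_v}z_v$ now yields $\rho_\cc(tz)=t^{\beta+\gamma|D|}\rho_\cc(z)$.
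\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
Up to the factor $(n)_k/n^k\to1$, the ratio $m_n/a_n$ equals
\begin{equation}\label{mint}
e^{-q(\emptyset)M}\int_{[-M,L]^V}\prod_{uv\in E}p(\sqrt ne^{x_u},\sqrt ne^{x_v})\prod_{v\in V}\gamma e^{-\gamma x_v}\,dx.
\end{equation}

Let $\beta<0$ and substitute $x=M\chi_\emptyset+\xi$. Now $\chi_\emptyset$ is the unique maximizer of $\Psi$ among all sign vectors, and $\xi=\sum_\chi t_\chi(\chi-\chi_\emptyset)$ by \eqref{layer}. Therefore
\[
\Psi(x)-q(\emptyset)M\le-c\sum_{\chi\ne\chi_\emptyset}t_\chi\le-c\|\xi\|/2,
\]
and the integrand in \eqref{mint}, including the prefactor, is dominated by $Ce^{-c\|\xi\|/2}$. For fixed $\xi$, with $\zeta_v$ as in c) above, it converges to
\[
\prod_{uv\in E,\ u,v\in V^\circ}\kappa(\zeta_u\zeta_v)\prod_{uv\in E,\ u\text{ a leaf}}(\kappa_0\zeta_u\zeta_v)\prod_{v\in V}\gamma e^{-\gamma\xi_v}.
\]
Integrating, with $\xi_u\ge0$ on the leaves, gives $c_0$. Thus $m_n/a_n\to c_0\in(0,\infty)$.

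Let $\beta=0$. Split \eqref{mint} into the shells $\{y-1<\max_vx_v\le y\}$ for $y=L,L-1,\dots$, as long as $y\ge1$. By Lemma \ref{first} the rest contributes $O(1)$, and the shell at $y$ contributes $O(y^r)$. Decompose this shell according to the set $B$ of coordinates above $y-1$. The edges inside $B$ have probabilities tending to one as $y\to\infty$. By \eqref{int}, Proposition \ref{unif} and \eqref{cstar}, the shell contributes $(c_*+o(1))y^r$ as $y\to\infty$, uniformly in $n$. Summing over $y$ gives $m_n/a_n\sim c_*L^{r+1}/(r+1)$.
\end{proof}

\end{document}
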